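\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sw}{\'Swi\c{a}tkowski}

\begin{document}

\title{Free factors and relative hyperbolicity of graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite connected graph and every braid index $n\ge4$, we decide whether the $n$-braid group of the graph is a free product and whether it is relatively hyperbolic. Apart from arcs and circles, it is a nontrivial free product exactly when the graph has a leaf, a self-loop, or a vertex whose removal leaves at least $n-1$ acyclic components. The only other relatively hyperbolic groups that occur are the 4-braid groups of theta graphs. This answers two questions of Genevois for $n\ge4$. For $n\ge5$ we also find the Grushko decomposition. At most one factor is not free, that factor is not relatively hyperbolic, and the rank of the free part is an explicit sum over cut vertices. As a consequence we obtain the first $L^2$-Betti number. The indices 2 and 3 remain open, and we end with a conjecture for index 3.
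\end{abstract}

\maketitle

\section{Introduction}

For a finite connected graph $\Gamma$, the spaces of $n$ labeled and of $n$ unlabeled particles on $\Gamma$ are
$$C_n\Gamma=\{(p_1,\ldots,p_n)\in\Gamma^n\mid p_1,\ldots,p_n\mbox{ are distinct}\}
\quad\mbox{and}\quad UC_n\Gamma=C_n\Gamma/\Sigma_n.$$
Their fundamental groups are the \emph{pure graph braid group} $P_n\Gamma$ and the \emph{graph braid group} $B_n\Gamma$.

These groups depend only on the homeomorphism type of $\Gamma$, so we suppress vertices of valency 2. A vertex of valency $\ge3$ is \emph{essential}. A \emph{leaf} is an edge with an end of valency 1, and a \emph{self-loop} is an edge whose ends coincide. For $d\ge3$, the \emph{theta graph} $\Theta_d$ has two vertices joined by $d$ edges. We always assume that $\Gamma$ has an essential vertex, since otherwise $B_n\Gamma$ is trivial or infinite cyclic.

Abrams \cite{Ab} and \Sw\ \cite{Sw} gave nonpositively curved cubical models for $UC_n\Gamma$, and Crisp and Wiest \cite{CW} embedded $B_n\Gamma$ in a right-angled Artin group. In particular $B_n\Gamma$ is torsion-free. We call a group \emph{relatively hyperbolic} if it is hyperbolic relative to a finite family of proper subgroups. Every nontrivial free product of finitely generated groups is an example.

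Genevois \cite{Ge} determined which graph braid groups are hyperbolic, which are acylindrically hyperbolic, and which are hyperbolic relative to abelian subgroups. He left open which of them are relatively hyperbolic in general and which are free products. Berlyne \cite{Be} decomposed graph braid groups as graphs of groups and derived two sufficient conditions for an infinite cyclic free factor. His thesis \cite{BeT} contains a conjectural criterion for relative hyperbolicity. An and Oh \cite{AO} classified the graph braid groups that are quasi-isometric to free groups and found new relatively hyperbolic 2-braid groups, and An, Oh and Park \cite{AOP} studied the hierarchical geometry of these groups. To our knowledge, neither of the two questions has been answered for any braid index $n\ge2$.

The abelianization is much better understood. Ko and Park \cite{KP} computed $H_1(B_n\Gamma)$ for all $\Gamma$ and $n$. Starting from the discrete Morse theory of Farley and Sabalka \cite{FS}, they use generators in which the particles that matter crowd around a single vertex. They sort these generators according to the components, cut off by that vertex, in which the particles lie. Most generators cancel, and each cut vertex contributes a free abelian summand whose rank is a count of such distributions.

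In this article we use the same sorting on the group itself. For $n\ge4$ we show that $B_n\Gamma$ is a nontrivial free product if and only if
\begin{itemize}
\item[$(*)$] $\Gamma$ has a leaf, a self-loop, or a vertex $v$ such that $\Gamma-\{v\}$ has at least $n-1$ acyclic components,
\end{itemize}
and that it is relatively hyperbolic if and only if either $(*)$ holds or $n=4$ and $\Gamma$ is a theta graph (see Theorem~\ref{thm:main}). The same is true of $P_n\Gamma$. For $n\ge5$ we show that $B_n\Gamma$ is the free product of a free group of explicit rank and at most one other group, which is one-ended and not relatively hyperbolic (see Theorem~\ref{thm:grushko}). This gives the first $L^2$-Betti number and decides virtual algebraic fibering (see Corollary~\ref{cor:l2}). We do not settle the cases $n=2,3$, where the criterion fails.

In \S\ref{s:two}, we recall the \Sw\ complex and show that $B_n\Gamma$ is generated by moves in which the particles are gathered at one vertex. The decomposition of a configuration space along a point, used throughout, is the one exploited in \cite{ADK,Be}.

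In \S\ref{s:three}, we split off a free factor by counting the distributions of particles that support no braiding. We then connect all remaining generators by chains of commuting elements. The use of such chains as an obstruction to relative hyperbolicity is due to Anderson, Aramayona and Shackleton \cite{AAS} and to Behrstock, Dru\c{t}u and Mosher \cite{BDM}.

In \S\ref{s:four}, we treat the graphs that behave exceptionally with four particles, prove the classification, and discuss its consequences and the small braid indices.

\section{Cubical configuration spaces and gathered particles}\label{s:two}

In \S\ref{ss:complex} we describe the model that we use and two ways of taking it apart. In \S\ref{ss:moves} we give generators for its fundamental groupoid.

\subsection{The \Sw\ complex}\label{ss:complex}

Let $V$ be the set of essential vertices and let $\nu(v)$ be the valency of $v$. The edge containing a half-edge $h$ is denoted by $e(h)$. To each edge $e$ we assign a variable $x_e$.

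A cell of the \emph{\Sw\ complex} $X_n\Gamma$ consists of a monomial, whose exponents count the particles on the edges, together with a choice at each $v\in V$ of nothing, of $v$ itself, or of a half-edge at $v$. Each of the last two choices accounts for one particle, and there are $n$ particles in all. The cell is a cube with one coordinate for each chosen half-edge $h$ at a vertex $v$. Its two faces in that coordinate are obtained by replacing $h$ with $v$ and with $x_{e(h)}$. The definition also applies to disconnected graphs without circle components.

By \cite{Sw}, $X_n\Gamma$ is a nonpositively curved cube complex that is homotopy equivalent to $UC_n\Gamma$. It is connected when $\Gamma$ is. A 0-cell with all particles on edges is just a monomial of degree $n$, and we call it a \emph{state}. Multiplication by a monomial of degree $j$ is a cubical map $X_k\Gamma\to X_{k+j}\Gamma$.

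To \emph{cut} an edge $e$ is to remove an open interval from its interior, leaving two edges $e'$ and $e''$. If $\Gamma'$ is obtained from $\Gamma$ by a sequence of cuts, the substitutions $x_{e'},x_{e''}\mapsto x_e$ define a map $X_n\Gamma'\to X_n\Gamma$. The following fact is standard.

\begin{lem}{\rm [Cutting]}\label{lem:cut}
The map $X_n\Gamma'\to X_n\Gamma$ is a local isometry. Hence the fundamental group of each component of $X_n\Gamma'$, which is a direct product of braid groups of the components of $\Gamma'$, embeds in $B_n\Gamma$.
\end{lem}

\begin{proof}
The vertices of the link of a 0-cell are the half-edges at occupied vertices, and the half-edges $h$ at unoccupied vertices for which $e(h)$ carries a particle. A set of them spans a simplex if and only if they lie at distinct vertices and no two of those at unoccupied vertices are the halves of an edge that carries only one particle. If both halves of a cut edge $e$ are available at unoccupied vertices in $\Gamma'$, then $e$ carries at least two particles in $\Gamma$. So each link embeds as a full subcomplex. A local isometry of compact nonpositively curved complexes is $\pi_1$-injective \cite[II.4.14]{BH}.
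\end{proof}

For $v\in V$, cutting every half-edge at $v$ divides $\Gamma$ into a star $S_v$ and a graph $\Gamma_v$. The edges of $\Gamma_v$ keep their names, and its components correspond to those of $\Gamma-\{v\}$. Lemma~\ref{lem:cut} gives local isometries
\begin{equation}\label{eq:product}
X_k\Gamma_v\times X_{n-k}S_v\longrightarrow X_n\Gamma .
\end{equation}
Note that $B_jS_v$ is nontrivial for $j\ge2$. Sorting the cells by the choice made at $v$, we also get
\begin{equation}\label{eq:split}
X_n\Gamma=X_n\Gamma_v\cup(X_{n-1}\Gamma_v\times S_v),
\end{equation}
where the copy of $X_{n-1}\Gamma_v$ over the tip of a half-edge $h$ is attached by multiplication with $x_{e(h)}$. This is a graph of spaces. Up to homotopy equivalence, the same decomposition holds when $v$ is an interior point of an edge, regarded as a vertex of valency 2 \cite{ADK,Be}.

The components of $X_k\Gamma_v$ correspond to the \emph{distributions} $\delta$ of $k$ particles among the components of $\Gamma_v$. Let $K_\delta$ be the component for $\delta$. We call $\delta$ \emph{trivial} if $K_\delta$ is contractible. By Lemma~\ref{lem:cut} and asphericity, $\delta$ is trivial if and only if it puts
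\begin{itemize}
\item[(i)] no particle in a component that contains a cycle, and
\item[(ii)] at most one particle in each acyclic component that contains an essential vertex.
\end{itemize}
The remaining components are the leaves and self-loops at $v$, and they may hold any number of particles. A monomial is \emph{trivial at $v$} if its distribution is trivial.

Let $\alpha(v)$ be the number of leaves and self-loops at $v$, and let $\tau(v)$ be the number of other acyclic components of $\Gamma_v$. Then the number $t_k(v)$ of trivial distributions of $k$ particles is given by
$$\sum_{k\ge0}t_k(v)z^k=\frac{(1+z)^{\tau(v)}}{(1-z)^{\alpha(v)}}.$$

\subsection{Generating moves}\label{ss:moves}

A monomial is \emph{gathered at $w\in V$} if it involves only edges incident to $w$. Let $bx_e$ and $bx_{e'}$ be states gathered at $w$. A \emph{move at $w$} from $bx_e$ to $bx_{e'}$ is a path in which the particles of $b$ rest and the remaining particle does one of the following.
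\begin{itemize}
\item[(A)] It passes through $w$, entering along a half-edge of $e$ and leaving along a half-edge of $e'$.
\item[(B)] It follows a path from $e$ to $e'$ in $X_1\Gamma_w$.
\end{itemize}
These moves correspond to the two types of critical 1-cells in \cite{FS,KP}. It will be convenient not to tie them to a base point.

\begin{lem}{\rm [Generating Moves]}\label{lem:moves}
Every path in $X_n\Gamma$ between gathered states is homotopic, relative to its ends, to a sequence of moves.
\end{lem}

\begin{proof}
Moves of type (A) connect all states gathered at $w$, and $x_e^n$ is gathered at each essential end of $e$. So any two gathered states are joined by moves, and it is enough to generate the loops at one of them.

We use induction on the number of edges with both ends essential. If there is none, then $\Gamma$ is a star and $X_n\Gamma$ is a graph in which every loop at a state is homotopic to a sequence of moves of type (A). Otherwise let $e$ be such an edge, with ends $w$ and $w'$, and cut it into $e'$ at $w$ and $e''$ at $w'$. Moves in the resulting graph $\Gamma'$ map to moves in $\Gamma$. We apply \eqref{eq:split} at the midpoint of $e$.

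Suppose that $\Gamma'$ has two components $\Gamma_1$ and $\Gamma_2$. The vertex spaces $X_a\Gamma_1\times X_{n-a}\Gamma_2$, $0\le a\le n$, are arranged along a path. Choose all base points with every particle on $e$. Then $B_n\Gamma$ is generated by the groups $B_a\Gamma_i$, with the other $n-a$ particles resting on $e$. Each of these lies in the image of $B_n\Gamma_i$, to which the induction hypothesis applies.

Suppose that $\Gamma'$ is connected. Then $B_n\Gamma$ is generated by $B_n\Gamma'$ and one stable letter. We may take the particle to cross the midpoint while the others rest on $e'$. This crossing joins $x_{e'}^n$ to $x_{e'}^{n-1}x_{e''}$ and becomes the constant path at $x_e^n$ in $X_n\Gamma$. The stable letter is therefore the image of any path in $X_n\Gamma'$ from $x_{e'}^{n-1}x_{e''}$ back to $x_{e'}^n$. If $w=w'$, we use a move of type (A). If $w\ne w'$, we move the particle on $e''$ along a shortest path in $\Gamma'$ to an edge at $w$, which is a move of type (B) at $w$ in $\Gamma$, and finish with a move of type (A).
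\end{proof}

\section{Free factors}\label{s:three}

Throughout this section $n\ge4$ and $X=X_n\Gamma$. In \S\ref{ss:core} we split a free group off $B_n\Gamma$. In \S\ref{ss:chains} we show that what remains cannot be split further, except possibly when $n=4$.

\subsection{Free cells and the core}\label{ss:core}

We begin with an example of the count.

\begin{exa}
Let $\Gamma$ be the tree shaped like the letter H, and let $v$ be one of its two essential vertices. Then $\alpha(v)=2$ and $\tau(v)=1$, so $t_k(v)=2k+1$. In \eqref{eq:split}, each trivial distribution of $n-1$ particles contributes a tripod up to homotopy, and each trivial distribution of $n$ particles contributes a point. Together they add $2(2n-1)-(2n+1)=2n-3$ circles to the rest of $X$. The two vertices thus yield a free factor of rank $4n-6$. For $n=4$ this is the free factor in the known isomorphism $B_4\Gamma\cong\Z^2*F_{10}$.
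\end{exa}

In general we put
$$R(n,\Gamma)=\sum_{v\in V}\bigl((\nu(v)-1)\,t_{n-1}(v)-t_n(v)\bigr).$$

\begin{lem}{\rm [Positivity]}\label{lem:positive}
If $(*)$ holds, then $R(n,\Gamma)>0$. Otherwise $t_{n-1}(v)=t_n(v)=0$ for all $v$.
\end{lem}

\begin{proof}
We have $t_{n-1}(v)>0$ if and only if $\alpha(v)\ge1$ or $\tau(v)\ge n-1$, so $(*)$ says that some $t_{n-1}(v)$ is positive. Count the trivial distributions of $n$ particles with one particle marked. Removing the marked particle leaves a trivial distribution $\delta$ of $n-1$ particles. If it came from the component $\Lambda$, there were $\delta(\Lambda)+1$ ways to mark it. Since $\Gamma_v$ has at most $\nu(v)$ components,
$$n\,t_n(v)\le(n-1+\nu(v))\,t_{n-1}(v).$$
Moreover $n-1+\nu(v)<n(\nu(v)-1)$, because $\nu(v)\ge3$ and $n\ge4$. So the summand for $v$ is positive if $t_{n-1}(v)>0$, and $t_n(v)=0$ if $t_{n-1}(v)=0$.
\end{proof}

If $V=\{v\}$, then $X$ is a connected graph with $t_n(v)+t_{n-1}(v)$ vertices and $\nu(v)t_{n-1}(v)$ edges. So $B_n\Gamma$ is free of rank $R(n,\Gamma)+1\ge2$. For the rest of this subsection we assume $|V|\ge2$.

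For a cell $\sigma$ and $v\in V$, consider the distribution in $\Gamma_v$ of the particles of $\sigma$ that are neither at $v$ nor on a half-edge at $v$. We say that $\sigma$ is \emph{$v$-free} if this distribution is trivial. Passing to a face either preserves the distribution or adds a particle to it. So the cells that are not $v$-free form a subcomplex. The \emph{core} $X^\circ$ is the subcomplex of cells that are not $v$-free for any $v$.

We will use the following observation. If $v\ne w$ and at least two particles of $\sigma$ lie in the component of $\Gamma_w$ containing $v$, then $\sigma$ is not $w$-free. It follows that a state gathered at $v$ lies in the core if and only if it is nontrivial at $v$. Likewise, a move at $v$ from $bx_e$ lies in the core if and only if $b$ is nontrivial at $v$ in type (A), or $bx_e$ is nontrivial at $v$ in type (B). We call these \emph{core moves}.

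\begin{lem}{\rm [Decomposition along Free Cells]}\label{lem:core}
The core is connected, and
$$B_n\Gamma\cong\pi_1(X^\circ)*F_{R(n,\Gamma)},$$
where the first factor is embedded by the inclusion. Every loop in $X^\circ$ at a gathered state is homotopic to a sequence of core moves.
\end{lem}

\begin{proof}
(I) \emph{Collapsing the free cells.} Let $\sigma$ be $v$-free and let $w\ne v$. The component of $\Gamma_v$ containing $w$ holds at most one particle. All other particles lie in the component of $\Gamma_w$ containing $v$, so $\sigma$ is not $w$-free.

Hence $X$ is obtained from $X^\circ$ by adding the following pieces, separately for each $v$: the space $K_\delta$ for each trivial distribution $\delta$ of $n$ particles, and the space $K_\delta\times S_v$ for each trivial distribution $\delta$ of $n-1$ particles. Write $\delta+h$ for the distribution with one more particle on $e(h)$. The end of $K_\delta\times S_v$ over $h$ is attached to $K_{\delta+h}$ if $\delta+h$ is trivial, and to $X^\circ$ otherwise.

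In each of these $K_\delta$ choose a monomial $b_\delta$ gathered at $v$. The $K_\delta$ are contractible, so $X$ is homotopy equivalent, relative to $X^\circ$, to a space $X'$ obtained by attaching a graph to $X^\circ$. This graph has a vertex for each $\delta$, and an edge $[\delta,h]$ for each $\delta$ with $n-1$ particles and each half-edge $h$ at $v$. The edge ends at the vertex $\delta+h$ or at the gathered state $b_\delta x_{e(h)}\in X^\circ$. The number of new edges minus the number of new vertices is $R(n,\Gamma)$.

(II) \emph{Connectedness.} Let $x\in X^\circ$ be a state gathered at $w$. It has a divisor $c$ of degree at most 2 that is nontrivial at $w$. Let $e$ join $w$ to another essential vertex. Using type (A), move the particles of $x/c$ to $e$ one at a time, and then move those of $c$ to $e$. At each step the resting monomial is divisible by $c$ or by $x_e^2$, so these are core moves. They join $x$ to $x_e^n$, which is gathered at both ends of $e$.

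Thus all gathered states of $X^\circ$ are joined by core moves. Since $X'$ is connected and its new edges meet $X^\circ$ only in gathered states, $X^\circ$ is connected. The free product decomposition follows.

(III) \emph{Generators.} By Lemma~\ref{lem:moves}, every loop in $X$ at a gathered state is homotopic to a sequence of moves. A move of type (B) that is not a core move lies in some $K_\delta$ with $n$ particles, which is collapsed in $X'$.

Consider a move of type (A) at $v$, from $bx_{e(h)}$ to $bx_{e(h')}$, for which $b$ has a trivial distribution $\delta$. Choose a path $\gamma$ in $K_\delta$ from $b_\delta$ to $b$ that moves one particle at a time between edges at $v$. Using the product $K_\delta\times S_v$, the move is homotopic to the reverse of $\gamma x_{e(h)}$, followed by the corresponding move with $b_\delta$ resting, followed by $\gamma x_{e(h')}$. The first and last of these are sequences of moves of type (B), and the middle one becomes $[\delta,h]^{-1}[\delta,h']$ in $X'$.

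So every loop in $X'$ at a gathered state of $X^\circ$ is homotopic to a sequence of core moves and new edges. By (II) there is a retraction $X'\to X^\circ$ that sends the new vertices to a gathered state and each new edge to a sequence of core moves. Applying it proves the last assertion.
\end{proof}

\subsection{Chains of commuting loops}\label{ss:chains}

Recall that $H\le G$ is \emph{malnormal} if $gHg^{-1}\cap H=1$ for all $g\notin H$. Such a subgroup contains the centralizer of each of its nontrivial elements. We call a finitely generated torsion-free group \emph{tied} if it has a subgroup isomorphic to $\Z^2$ that lies in no proper malnormal subgroup.

\begin{lem}\label{lem:tied}
A tied group is one-ended, is not relatively hyperbolic, and has vanishing first $L^2$-Betti number.
\end{lem}

\begin{proof}
In a free product, the factors are malnormal and every $\Z^2$ is conjugate into a factor. In a torsion-free relatively hyperbolic group, the same is true of the peripheral subgroups \cite{Os}. This gives the second assertion and, by Stallings' theorem on ends, the first. In the terminology of Peterson and Thom, the given $\Z^2$ is wq-normal. They prove that the first $L^2$-Betti number of a group is at most that of any infinite wq-normal subgroup \cite[Lemma 5.2 and Theorem 5.6]{PT}.
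\end{proof}

Two nontrivial elements of $\pi_1(X,x)$ are \emph{linked} if they are joined by a sequence of nontrivial elements in which consecutive terms commute. This is an equivalence relation, and changing the base point along a path carries classes to classes.

Let $x$ be a state gathered at $w$, and let $c$ be a divisor of $x$ of degree $k$. Let $L_w(x,c)\le\pi_1(X,x)$ be the image of $\pi_1(X_k\Gamma_w,c)$ under multiplication by $x/c$. These are the loops in which the particles of $c$ move without using $w$, while the others wait next to $w$. By \eqref{eq:product}, $L_w(x,c)$ is nontrivial exactly when $c$ is nontrivial at $w$. If $c\mid c'\mid x$, then $L_w(x,c)\le L_w(x,c')$.

A \emph{seed} of $x$ at $w$ is a divisor of degree at most $n-2$ that is nontrivial at $w$. A minimal seed is either one particle in a component of $\Gamma_w$ that contains a cycle, or two particles in an acyclic component that contains an essential vertex. Every state of $X^\circ$ gathered at $w$ has a seed.

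\begin{exa}
Let $\Gamma=\Theta_3$, with vertices $w$ and $w'$. A minimal seed at $w$ consists of two particles, and they can be exchanged at $w'$. Two overlapping seeds involve three particles. If $n\ge5$, two more particles are left to be exchanged at $w$, and this exchange commutes with the loops of both seeds. If $n=4$, only one particle is left, and it has no cycle to go around.
\end{exa}

This suggests the following definition. A vertex $w$ is \emph{exceptional} if $n=4$ and $\Gamma_w$ has an acyclic component $\Lambda$ that contains an essential vertex, is joined to $w$ by at least two edges, and meets every cycle of $\Gamma$. In that case $\Gamma$ has cycles and $w$ lies on all of them.

\begin{lem}{\rm [Seeds]}\label{lem:seeds}
Suppose that $w$ is not exceptional and that $x\in X^\circ$ is a state gathered at $w$. Then the nontrivial elements of the groups $L_w(x,c)$, as $c$ runs over the seeds, lie in a single class $\kappa_w(x)$.
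\end{lem}

\begin{proof}
If $c$ is a seed of degree $k$, then by \eqref{eq:product} the group $L_w(x,c)$ commutes with a copy of the nontrivial group $B_{n-k}S_w$. So its nontrivial elements lie in one class, and this class does not change if $c$ is replaced by a seed dividing it. It remains to compare two distinct minimal seeds $c$ and $c'$.

If they lie in different components of $\Gamma_w$, then $L_w(x,c)$ and $L_w(x,c')$ commute. If they lie in the same component and it contains a cycle, then $cc'$ has degree 2 and is a seed.

Suppose that they lie in the same acyclic component $\Lambda$. By exchanging one particle at a time, we may assume that both divide a divisor $c''$ of $x$ that has degree 3 and lies in $\Lambda$. If $n\ge5$, then $c''$ is a seed and we are done.

Let $n=4$. Since $c\ne c'$, at least two edges join $\Lambda$ to $w$. As $w$ is not exceptional, some cycle of $\Gamma$ misses $\Lambda$. Cut the edges between $w$ and $\Lambda$, and let $\Lambda'$ be the component containing $w$. It contains that cycle, and we may regard the particle $x/c''$ as lying in $\Lambda'$. By Lemma~\ref{lem:cut}, $L_w(x,c'')$ commutes with a copy of the nontrivial group $\pi_1(\Lambda')$. So its nontrivial elements are linked, and they include those of $L_w(x,c)$ and $L_w(x,c')$.
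\end{proof}

Suppose that a state $x$ is gathered at two distinct vertices $w$ and $w'$. Write $x=cc'r$ with $c$ and $c'$ of degree 2. Let $y$ be a nontrivial loop of the particles $c$ in $S_w$, and let $y'$ be a nontrivial loop of the particles $c'$ in $S_{w'}$, the remaining particles resting between the two stars. By Lemma~\ref{lem:cut},
\begin{equation}\label{eq:torus}
\langle y,y'\rangle\cong\Z^2,\qquad y'\in L_w(x,c'),\qquad y\in L_{w'}(x,c).
\end{equation}
Here $c'$ is a seed at $w$ and $c$ is a seed at $w'$. In particular $y$ and $y'$ are sequences of core moves of type (A).

\begin{lem}{\rm [Absorption]}\label{lem:absorb}
Let $e_0$ join two distinct essential vertices that are not exceptional. Take $x_0=x_{e_0}^n$ as the base point, and choose $y$ and $y'$ as in \eqref{eq:torus}. If a malnormal subgroup $H$ of $\pi_1(X,x_0)$ contains $y$ and $y'$, then it contains every loop that is a sequence of core moves at vertices that are not exceptional.
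\end{lem}

\begin{proof}
If $x$ is gathered at two vertices $w$ and $w'$ that are not exceptional, then $\kappa_w(x)=\kappa_{w'}(x)$ by \eqref{eq:torus}. So we may drop the subscript. We claim that a core move from $x=bx_e$ to $x'=bx_{e'}$, at a vertex $w$ that is not exceptional, carries $\kappa(x)$ to $\kappa(x')$. It suffices to find seeds $c$ of $x$ and $c'$ of $x'$ such that the move carries $L_w(x,c)$ to $L_w(x',c')$.

For type (A), the monomial $b$ is divisible by a minimal seed $c$. By \eqref{eq:product}, the passage through $w$ is independent of the motion of $c$ in $\Gamma_w$, so we take $c'=c$.

For type (B), let $\Lambda$ be the component of $\Gamma_w$ containing $e$. If $x$ has a minimal seed in $\Lambda$, then it has one, say $c$, that is divisible by $x_e$. The move is then a path from $c$ to $c'=cx_{e'}/x_e$ in $X_{\deg c}\Gamma_w$, multiplied by $x/c$, and the claim follows. Otherwise $x$ has a minimal seed $c$ in another component. Its motion is independent of the move, and we take $c'=c$.

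Now let $g$ be a loop as in the statement. By the claim, conjugation by $g$ preserves $\kappa(x_0)$. Since $H$ is malnormal and contains $y\in\kappa(x_0)$, it contains all of $\kappa(x_0)$. So $gyg^{-1}$ is a nontrivial element of $gHg^{-1}\cap H$, and $g\in H$.
\end{proof}

We can now give the Grushko decomposition.

\begin{thm}\label{thm:grushko}
Suppose that $n\ge5$, or that $n=4$ and $\Gamma$ has no exceptional vertex. If $\Gamma$ has only one essential vertex, then $B_n\Gamma$ is free of rank $R(n,\Gamma)+1$. Otherwise
$$B_n\Gamma\cong G*F_{R(n,\Gamma)},$$
where $G$ is tied. In particular $G$ is one-ended and is not relatively hyperbolic.
\end{thm}

\begin{proof}
The first case was treated in \S\ref{ss:core}. In the second case let $G=\pi_1(X^\circ,x_0)$, which contains $\langle y,y'\rangle\cong\Z^2$. Let $H$ be a malnormal subgroup of $G$ containing $y$ and $y'$. By Lemma~\ref{lem:core}, $G$ is a free factor of $B_n\Gamma$, so $H$ is malnormal in $B_n\Gamma$. By Lemmas~\ref{lem:core} and \ref{lem:absorb}, $H=G$. So $G$ is tied, and Lemma~\ref{lem:tied} applies.
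\end{proof}

\section{Relative hyperbolicity and applications}\label{s:four}

We first deal with the graphs that fail $(*)$ and have an exceptional vertex. We then prove the classification and turn to its consequences.

\subsection{Four particles and exceptional vertices}

\begin{lem}{\rm [At Least Three Essential Vertices]}\label{lem:apex}
If $n=4$, $|V|\ge3$ and $(*)$ fails, then $B_4\Gamma$ is tied.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:positive} we have $X^\circ=X$. By Theorem~\ref{thm:grushko} we may assume that there is an exceptional vertex $w$, with component $\Lambda$ as in the definition. Since $\Gamma$ has no leaves, any other component of $\Gamma_w$ would contain a cycle or form one together with $w$. This cycle would miss $\Lambda$. So $\Gamma_w=\Lambda$ is a tree with at least two essential vertices.

The subtree spanned by these vertices has two end vertices, and each of them is joined to $w$ by at least two edges. This gives two cycles that meet only in $w$. Hence $w$ is the only exceptional vertex.

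Choose $e_0$ between two essential vertices of $\Lambda$, and let $H$ be a malnormal subgroup of $B_4\Gamma$ containing $y$ and $y'$. By Lemma~\ref{lem:moves} applied to $\Lambda$, the subgroup $B_4\Lambda$ is generated by moves at vertices other than $w$. So $B_4\Lambda\le H$ by Lemma~\ref{lem:absorb}. By \eqref{eq:split} at $w$, the group $B_4\Gamma$ is generated by $B_4\Lambda$ and stable letters, each of which conjugates one copy of $B_3\Lambda$ in $B_4\Lambda$ to another. As $B_3\Lambda\ne1$, the stable letters lie in $H$.
\end{proof}

A graph with two essential vertices and without leaves or self-loops is a theta graph. We denote its vertices by $u$ and $v$ and its edges by $e_1,\ldots,e_d$.

\begin{lem}{\rm [Ends of Theta Graph Braid Groups]}\label{lem:thetaends}
The group $B_4\Theta_d$ is one-ended.
\end{lem}

\begin{proof}
The group contains $\langle y,y'\rangle\cong\Z^2$, so it suffices to rule out a nontrivial free product decomposition.

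Let $d=3$. By \cite[Theorem 3.16 and Lemma 4.5]{KP}, $H_1(B_4\Theta_3)\cong\Z^3$ and $B_4\Theta_3$ is generated by three elements. Adding up the trajectories of the particles gives a surjection $H_1(B_4\Theta_3)\to H_1(\Theta_3)\cong\Z^2$ that kills $y$ and $y'$. So the homology classes of $y$ and $y'$ are linearly dependent.

Suppose that $B_4\Theta_3=A*A'$ with both factors nontrivial. We may assume $y,y'\in A$. By Grushko's theorem, $A$ is generated by two elements. A subgroup of a right-angled Artin group that is generated by two elements is free or abelian \cite{Ba}. So $A$ is abelian by \cite{CW}, and therefore injects into $H_1(B_4\Theta_3)$. This is a contradiction.

Let $d\ge4$. For distinct $j,k\ge2$, let $G_{jk}$ be the 4-braid group of $e_1\cup e_j\cup e_k$, based at $x_{e_1}^4$. The description of links in the proof of Lemma~\ref{lem:cut} shows that it embeds in $B_4\Theta_d$. By \cite[Lemmas 3.7 and 4.4]{KP}, $B_4\Theta_d$ is generated by critical 1-cells of two kinds: a particle going around $e_1\cup e_j$, and an exchange of two particles at a junction of $e_1$, $e_j$ and $e_k$, with the others waiting on $e_1$. So the subgroups $G_{jk}$ generate.

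In any free product decomposition, each $G_{jk}$ lies in a conjugate of a factor, by the case $d=3$. The subgroups $G_{jk}$ and $G_{j\ell}$ share the nontrivial element that goes around $e_1\cup e_j$. So all of them lie in the same conjugate, and the decomposition is trivial.
\end{proof}

For the next lemma we use a theorem of Genevois \cite{Ge2}. Let $G$ be the fundamental group of a compact special cube complex. Then $G$ is hyperbolic relative to a subgroup $P$ if and only if $P$ is convex-cocompact and almost malnormal, and every abelian subgroup of $G$ that is not virtually cyclic is conjugate into $P$. The case $d=3$ of the lemma is contained in \cite{Ge}.

\begin{lem}{\rm [Peripheral Subgroup of a Theta Graph]}\label{lem:thetarel}
The group $B_4\Theta_d$ is hyperbolic relative to the proper subgroup $P=B_2S_u\times B_2S_v$.
\end{lem}

\begin{proof}
The subgroup $P$ is proper because it maps to zero in $H_1(\Theta_d)$. Abrams' discrete configuration space of four particles on a sufficiently fine subdivision of $\Theta_d$ is compact and special \cite{CW}. It contains the product of the discrete configuration spaces of two particles on $S_u$ and on $S_v$ as a locally convex subcomplex. So $P$ is convex-cocompact.

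We check the other two conditions in the square complex $X=X_4\Theta_d$. Put $Z=X_2S_u\times X_2S_v$, so that $Z\to X$ is a local isometry carrying $P$. Let $\widetilde X$ be the universal cover. The components of the fiber product $Z\times_X\widetilde X$ will be called \emph{sheets}. Each sheet is a product of two trees and embeds in $\widetilde X$ as a convex subcomplex. The sheets are permuted transitively, and their stabilizers are the conjugates of $P$.

(I) \emph{Paths.} Each 1-cell of $X$ has type $u$ or $v$, according to the vertex of its half-edge, and adjacent sides of a square have different types. Let $\beta$ be an edge path of type $u$. Divide the monomials along $\beta$ by their greatest common divisor and ignore the choice at $v$. This gives a path in $X_kS_u$ for some $k$, which we call the \emph{weight} of $\beta$. The same applies to type $v$.

Since $X_0S_u$ is a point and $X_1S_u$ is a tree of diameter 2, a reduced path of one type and of length at least 3 has weight at least 2. If it lifts to $Z$, its weight is exactly 2 and the lift is unique, because the common divisor must belong to the other factor. Hence such a path in $\widetilde X$ lies in at most one sheet.

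(II) \emph{Grids.} A \emph{grid} is a cubical map to $X$ or $\widetilde X$ from a product of two finite or infinite paths, with rows of type $u$ and columns of type $v$. At the point $(s,t)$ of a grid, the exponent of $x_e$ has the form $a_e(s)+b_e(t)$. Normalize so that $\min_s a_e(s)=0$, which forces $b_e(t)\ge0$. Then the grid factors through $X_kS_u\times X_{4-k}S_v$, where $k$ is the common weight of its rows, and its columns have weight at most $4-k$. So a grid in $\widetilde X$ whose rows have weight 2 lies in a sheet. By symmetry, so does one whose columns have weight 2.

(III) \emph{Abelian subgroups.} An abelian subgroup that is not virtually cyclic is isomorphic to $\Z^2$ and preserves a flat plane in $\widetilde X$ \cite[II.7]{BH}. This plane is a union of squares, so it is a grid with reduced rows and columns. Both have weight at least 2 by (I), hence exactly 2 by (II). So the plane lies in a sheet, which is unique by (I). The subgroup stabilizes this sheet.

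(IV) \emph{Malnormality.} Suppose that $g\ne1$ stabilizes sheets $F_1$ and $F_2$. The gate projection $K$ of $F_2$ to $F_1$ is a convex subcomplex. There is a cubical embedding $K\times I\to\widetilde X$, where $I$ is a path or a point, that sends one end to $K$ and the other end into $F_2$ \cite[\S2]{BHS}.

The subcomplex $K$ is invariant under $g$, so it is unbounded. Being convex in $F_1$, it is a product of two subtrees. So it contains a reduced path $\beta$ of length 3 and of one type, and $\beta$ has weight 2 by (I). By (II) the grid $\beta\times I$ lies in a sheet. This sheet shares one copy of $\beta$ with $F_1$ and another with $F_2$. By (I), $F_1=F_2$.
\end{proof}

\subsection{Free products and relative hyperbolicity}

The preceding lemmas complete the classification.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a finite connected graph with an essential vertex, and let $n\ge4$.
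\begin{enumerate}
\item[\rm(1)] $B_n\Gamma$ is a nontrivial free product if and only if $\Gamma$ has a leaf, a self-loop, or a vertex whose removal leaves at least $n-1$ acyclic components. In that case it has an infinite cyclic free factor, and in all other cases it is one-ended.
\item[\rm(2)] $B_n\Gamma$ is relatively hyperbolic if and only if it is a nontrivial free product, or $n=4$ and $\Gamma$ is a theta graph.
\end{enumerate}
Both statements also hold for $P_n\Gamma$.
\end{thm}

\begin{proof}
Suppose that $(*)$ holds. If $|V|=1$, then $B_n\Gamma$ is free of rank at least 2. If $|V|\ge2$, then by Lemmas~\ref{lem:positive} and \ref{lem:core} it is the free product of a nontrivial free group and the group $\pi_1(X^\circ)$, which contains $\Z^2$. In both cases it is a nontrivial free product and so is relatively hyperbolic.

Suppose that $(*)$ fails. Then $|V|\ge2$ and $R(n,\Gamma)=0$. If $n\ge5$, then $B_n\Gamma$ is tied by Theorem~\ref{thm:grushko}. If $n=4$ and $|V|\ge3$, it is tied by Lemma~\ref{lem:apex}. In these cases it is one-ended and not relatively hyperbolic by Lemma~\ref{lem:tied}. In the remaining case $n=4$ and $\Gamma=\Theta_d$, and Lemmas~\ref{lem:thetaends} and \ref{lem:thetarel} apply.

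Finally, $P_n\Gamma$ has finite index in $B_n\Gamma$. The number of ends and relative hyperbolicity \cite{Dr} are quasi-isometry invariants, which transfers the two equivalences. An infinite cyclic free factor of $B_n\Gamma$ meets $P_n\Gamma$ in an infinite cyclic free factor by Kurosh's theorem.
\end{proof}

The answer can depend on the braid index in an essential way.

\begin{exa}
Join a central vertex by three edges to each of $\mu\ge3$ other vertices. Only the central vertex has trivial distributions with a positive number of particles, and there $t_k=\binom{\mu}{k}$. For $n\ge4$, the braid group is one-ended if and only if $n\ge\mu+2$. For $n=\mu+1$ it has a free factor of rank $3\mu-1$, although the graph has no leaves, self-loops or bridges.
\end{exa}

\subsection{$L^2$-Betti numbers and small braid indices}

The count $R(n,\Gamma)$ plays the role for $L^2$-homology that the formula of Ko and Park plays for ordinary homology.

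\begin{cor}\label{cor:l2}
Under the hypotheses of Theorem~\ref{thm:grushko}, and in particular for all $n\ge5$,
$$b_1^{(2)}(B_n\Gamma)=R(n,\Gamma)\quad\mbox{and}\quad b_1^{(2)}(P_n\Gamma)=n!\,R(n,\Gamma).$$
Moreover, some subgroup of finite index in $B_n\Gamma$ maps onto $\Z$ with finitely generated kernel if and only if $(*)$ fails.
\end{cor}

\begin{proof}
Taking the free product of an infinite group with $\Z$ raises $b_1^{(2)}$ by one. So the first formula follows from Theorem~\ref{thm:grushko} and Lemma~\ref{lem:tied}. The second follows because $P_n\Gamma$ has index $n!$.

Subgroups of right-angled Artin groups are virtually RFRS \cite{Ag}. Kielak \cite{Ki} proved that an infinite, finitely generated, virtually RFRS group has a finite index subgroup as in the statement if and only if its first $L^2$-Betti number vanishes. Now apply Lemma~\ref{lem:positive}.
\end{proof}

The hypothesis on exceptional vertices cannot be dropped. The square complex $X_4\Theta_3$ has $41$ vertices, $96$ edges and $54$ squares, so its Euler characteristic is $-1$. Hence $b_1^{(2)}(B_4\Theta_3)\ge1$, while $R(4,\Theta_3)=0$.

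Theorem~\ref{thm:main} does not extend to smaller braid indices. The group $B_2K_4$ is free of rank 4 and $B_3\Theta_4$ is a closed hyperbolic surface group \cite[Theorem 4.8 and Example 4.3]{KP}, although $(*)$ fails in both cases. With three particles, every seed is a single particle on a component with a cycle, and linking two seeds requires cycles that avoid more than one vertex. A sufficiently connected graph should have enough of them, which leads us to the following conjecture.

\begin{con}
If $\Gamma$ is simple and triconnected and is not $K_4$, then $B_3\Gamma$ is not relatively hyperbolic.
\end{con}

\end{document}
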